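\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Err}{\mathcal E}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Distance distortion beyond the parabolic scale]{Ricci flows with bounded scalar curvature:\\ Distance distortion beyond the parabolic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a distance distortion estimate for Ricci flows with bounded scalar curvature, with constants depending only on the dimension. If $|R|\le 1$, a distance $r\le 1$ is almost preserved for a time proportional to $r$, rather than $r^2$, and in a time $\delta\le1$ no distance shrinks by more than $C\delta^{3/4}$. The time range and the exponent $3/4$ are both optimal. We also show that distances need not be uniformly Lipschitz in time, even far from the initial time.
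\end{abstract}

\maketitle

\section{Introduction}

How much curvature control is needed to compare distances at different times of a Ricci flow? The question goes back to Hamilton \cite[Section 17]{Ham}. Under a bound on the scalar curvature $R$ and a lower bound on the entropy, Chen-Wang \cite{CW} (in the K\"ahler case) and Bamler-Zhang \cite{BZ1} showed that a distance $r$ changes by a bounded factor during a time of order $r^2$. Huang \cite[Theorem 1.1]{Huang} extended this to closed, volume collapsed initial data with bounded doubling and Poincar\'e constants: if $r<\sqrt t$ and $d_t(x,y)\ge r$, then
\begin{equation}\label{eq:huang}
\alpha\, d_t(x,y)\le d_s(x,y)\le\alpha^{-1}d_t(x,y)\qquad\text{for }|s-t|<\alpha r^2,
\end{equation}
where $\alpha$ tends to $0$ with the ratio of $r$ to the initial diameter. The strongest result known to us is due to Li-Qu-Song-Wu \cite[Theorem 1.1]{LQSW}, who removed the entropy bound from an estimate of Bamler-Zhang \cite{BZ2}. For a complete flow on $[0,1]$ with $|R|\le C_R\le1$, and $s<t$, they prove
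\begin{equation}\label{eq:known}
d_s-C(n)\sqrt{t-s}\ \le\ d_t\ \le\ e^{C(n)\sqrt{C_R(t-s)}}d_s+C(n)\sqrt{t-s}.
\end{equation}

All these estimates stop at the parabolic scale: they do not keep a distance $r$ comparable to itself once $|s-t|\gg r^2$. Moreover, the additive error in \eqref{eq:known} does not tend to $0$ with $C_R$, although a scalar-flat Ricci flow is static. Our main result removes both limitations.

\begin{theorem}\label{thm:main}
Let $(M^n,g(t))$, $t\in[0,\delta]$, be a connected complete Ricci flow with bounded curvature, for instance a closed one. Assume that
\[
\sup_{M\times[0,\delta]}R-\inf_{M\times[0,\delta]}R\le\Omega,\qquad 0<\Omega\delta\le1 .
\]
Set $\lambda:=\sqrt\Omega\,\delta$ and
\[
\Err(d):=\min\big\{\lambda+\lambda^{2/3}d^{1/3},\ \Omega^{1/4}\delta^{3/4}\big\}.
\]
There is a constant $C=C(n)$ such that for all $x,y\in M$, with $d:=\min\{d_0(x,y),d_\delta(x,y)\}$,
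\begin{equation}\label{eq:main}
-C\Err(d)\ \le\ d_\delta(x,y)-d_0(x,y)\ \le\ C\Err(d)+C\sqrt{\Omega\delta}\;d .
\end{equation}
\end{theorem}

In particular, both additive errors in \eqref{eq:known} can be replaced by $C(n)C_R^{1/4}(t-s)^{3/4}$. Estimate \eqref{eq:huang} takes the following form.

\begin{corollary}\label{cor:range}
There are positive constants $\theta_0(n)$ and $C(n)$ with the following property. Let $g(t)$, $t\in[0,T]$, be a connected complete Ricci flow with bounded curvature and $|R|\le C_R$. If $0<\theta\le\theta_0$, $s,t\in[0,T]$ and $d_t(x,y)\ge r>0$, then
\[
\left|\frac{d_s(x,y)}{d_t(x,y)}-1\right|\le C\sqrt\theta\le\frac12
\qquad\text{whenever}\qquad
|s-t|\le\theta\min\Big\{\frac r{\sqrt{C_R}},\frac1{C_R}\Big\}.
\]
\end{corollary}

\begin{remark}
Nothing is assumed about the diameter, volume, entropy, doubling constant or Poincar\'e constant. The bound on the full curvature is qualitative and enters no constant; \cite{LQSW} does not need it. As $\Omega\to0$ with $\delta$ fixed, \eqref{eq:main} shows that bounded distances become constant in time at the rate $\Omega^{1/3}$. For a qualitative statement of this kind in the non-collapsed setting, see Bamler \cite[Theorem 1.8]{Bam}.
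\end{remark}

The time range in Corollary \ref{cor:range} is optimal, and so are the terms $\lambda$, $\Omega^{1/4}\delta^{3/4}$ and $\sqrt{\Omega\delta}\,d$ in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item For every $r>0$ there is a sequence of complete four-dimensional Ricci flows on $[0,\infty)$, each with bounded curvature and $0<R\le1$, and points $o_i,x_i,y_i$, such that for all $t\ge0$,
\[
d_t(o_i,x_i)\to r+t,\qquad d_t(o_i,y_i)\to\max\{r-t,0\}.
\]
\item There is $c>0$ such that for all $\Omega,\delta,D>0$ with $\Omega\delta\le c$, some Ricci flow on $T^3\times[0,\delta]$ with $-\Omega\le R\le0$ contains a pair of points with $d_0-d_\delta\ge c\,\Omega^{1/4}\delta^{3/4}$, and a pair with $d_0\le D$ and $d_\delta-d_0\ge c\sqrt{\Omega\delta}\,D$.
\end{enumerate}
\end{proposition}

The examples in (2) exploit rough initial data. In view of Corollary \ref{cor:range}, one might hope that distances become uniformly Lipschitz in time once the flow has run for a while. This is false.

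\begin{theorem}\label{thm:nolip}
\begin{enumerate}
\item For every $n\ge5$ there are $c>0$, closed $n$-dimensional Ricci flows on $[-1,0]$ with $|R|\le1$, numbers $\delta_i\downarrow0$ and points with $d_0(x_i,y_i)\le1$, such that
\[
d_0(x_i,y_i)-d_{-\delta_i}(x_i,y_i)\ \ge\ c\,\big(\delta_i/|\log\delta_i|\big)^{11/12}.
\]
\item If there exists a linearly unstable closed Ricci-flat manifold of dimension $n-1$, the same holds with $c\sqrt{\delta_i}$ on the right-hand side.
\end{enumerate}
\end{theorem}

Let us outline the proof of Theorem \ref{thm:main}. In \cite{BZ2} and \cite{LQSW}, a Lipschitz function is carried from one time-slice to another by the forward or the backward heat equation. This blurs it at the scale $\sqrt\delta$, which accounts for the error in \eqref{eq:known}. We use instead the \emph{slow} heat equations $\partial_tu=\kappa\Delta u$, $\kappa\le1$, which blur at the scale $w=\sqrt{\kappa\delta}$. The Ricci terms in the Bochner formula then no longer cancel, and the evolution equation of $R$ no longer matches the heat operator. Nevertheless, a modification of Perelman's $\mathcal F$-functional \cite{Per} controls these terms for all $w\in[\lambda,\sqrt\delta]$. If $U(\cdot,w)$ is the result of evolving a $1$-Lipschitz function $\phi$, we obtain
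\[
|\nabla U|^2+\frac1{2n}|\partial_wU|^2\le1+C\frac\lambda w,
\qquad |U(\cdot,\lambda)-\phi|\le C\lambda .
\]
We integrate the first inequality along a minimal geodesic, taking $w=\lambda$ at its ends and larger $w$ in its middle. On a static manifold with $\Rc\ge0$, that inequality (without error term) is due to Bakry-Ledoux \cite{BL}, and Kuwada \cite{Kuw} used it to compare heat flows at different times.

Section 2 contains the background. Sections 3 and 4 establish the estimates above, and Section 5 deduces Theorem \ref{thm:main} and Corollary \ref{cor:range}. The examples are constructed in Section 6, and Section 7 lists what remains open.

\section{Background}

In Sections 2--5 the flow is as in Theorem \ref{thm:main}, $C$ depends only on $n$, and $\|\cdot\|$ is the supremum norm. Distances are continuous in time, so we may start the flow slightly later and assume, by Shi's estimates \cite{Shi}, that all derivatives of the curvature are bounded. We write $C_b^\infty$ for the space of functions that are bounded together with all their derivatives.

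\subsection{The two directions of time}
We treat the flow and its time reversal together. Let $\sigma=\pm1$. If $\sigma=1$, the metric at time $t$ is $g(t)$; if $\sigma=-1$, it is $g(\delta-t)$. In either case,
\begin{equation}\label{eq:evol}
\partial_tg=-2\sigma\Rc,\qquad \partial_t\,dV=-\sigma R\,dV,\qquad
\partial_tR=\sigma\big(\Delta R+2|\Rc|^2\big).
\end{equation}

\subsection{Slow heat equations}
For $\kappa>0$ let $L_\kappa:=\partial_t-\kappa\Delta$, and let $P^\kappa_{t,s}$, $s\le t$, be its solution operator on $C_b^\infty$. It preserves positivity and constants, and Duhamel's formula holds:
\[
u(t)=P^\kappa_{t,s}u(s)+\int_s^tP^\kappa_{t,q}(L_\kappa u)(q)\,dq .
\]
If $L_\kappa u=0$, the Bochner formula gives
\begin{equation}\label{eq:bochner}
L_\kappa|\nabla u|^2=-2\kappa|\nabla^2u|^2+2(\sigma-\kappa)\Rc(\nabla u,\nabla u).
\end{equation}

Fix $t\in(0,\delta]$ and put $\tau=t-s$. The dual evolution of a probability measure $\nu_s=e^{-f}dV$ is
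\begin{equation}\label{eq:dual}
\partial_\tau f=\kappa(\Delta f-|\nabla f|^2)+\sigma R,
\end{equation}
and it satisfies
\begin{equation}\label{eq:duality}
\frac d{ds}\int\psi\,d\nu_s=\int L_\kappa\psi\,d\nu_s,\qquad
\int P^\kappa_{t,s}\psi\,d\nu_t=\int\psi\,d\nu_s .
\end{equation}
We use only the following final data. Given $x\in M$, take a function $\rho$ with a unique minimum at $x$, which differs from $d_t(x,\cdot)$ by a bounded amount and has bounded derivatives of all positive orders; see \cite{Shi97}. Let $\nu_t$ be the normalization of $e^{-j\rho}dV$, for $j$ large. These measures converge weakly to the Dirac mass at $x$ as $j\to\infty$. The function $e^{j\rho-f}$ solves a linear parabolic equation with coefficients in $C_b^\infty$ and positive constant data, so $f-j\rho\in C_b^\infty$ at all times. Hence all integrands below are bounded, and integration by parts is justified also when $M$ is not compact.

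\subsection{A commutator estimate}
The next lemma is, up to the constant, \cite[(2.7)]{LQSW}; the computation behind it goes back to \cite[Lemma 3.1]{BZ1}.

\begin{lemma}\label{lem:comm}
If $\sigma=1$, then for $\psi\in C_b^\infty$ and $0\le s\le t\le\delta$,
\[
\|\Delta_tP^1_{t,s}\psi-P^1_{t,s}\Delta_s\psi\|\le\sqrt\Omega\,\|\nabla\psi\|.
\]
\end{lemma}

\begin{proof}
Let $z(q)=P^1_{q,s}\psi$. By \eqref{eq:evol}, \eqref{eq:bochner} and Duhamel's formula,
\[
2\int_s^tP^1_{t,q}|\Rc|^2dq\le\Omega,\qquad 2\int_s^tP^1_{t,q}|\nabla^2z|^2dq\le\|\nabla\psi\|^2 .
\]
Since $L_1\Delta z=2\langle\Rc,\nabla^2z\rangle$, the claim follows from Duhamel's formula and the Cauchy-Schwarz inequality.
\end{proof}

\section{A uniform Fisher information bound along the Ricci flow}

We now control the Ricci curvature as seen by a slow heat flow. For $\kappa=1$, estimate \eqref{eq:kato} below is essentially \cite[Proposition 3.1]{LQSW}, and the dyadic summation comes from \cite{BZ2}. What we need is the dependence on $\kappa$.

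\begin{proposition}\label{prop:fisher}
Let $\sigma=\pm1$ and $\Omega\delta\le\kappa\le1$. For $0\le s<t\le\delta$ and $\psi\in C_b^\infty$,
\begin{align}
\|P^\kappa_{t,s}\Delta_s\psi\|&\le\frac{C\|\nabla\psi\|}{\sqrt{\kappa(t-s)}},\label{eq:smooth}\\
\Big\|\int_s^tP^\kappa_{t,q}|\Rc|\,dq\Big\|&\le C\sqrt{\frac{\Omega(t-s)}\kappa}.\label{eq:kato}
\end{align}
\end{proposition}

\begin{proof}
Let $\nu=e^{-f}dV$ be as in Subsection 2.2, and consider the following functions of $\tau\in[0,t]$:
\begin{gather*}
I=\int|\nabla f|^2d\nu,\qquad H=\int|\nabla^2f|^2d\nu,\qquad E=\int|\Rc|^2d\nu,\\
m=\int(R-\inf R)\,d\nu,\qquad X=\int\Delta R\,d\nu,\qquad Y=\int\langle\Rc,\nabla^2f\rangle\,d\nu .
\end{gather*}
The infimum is taken over space-time, so $0\le m\le\Omega$. Integration by parts gives $I=\int\Delta f\,d\nu\le\sqrt{nH}$ and
\[
X=\int\langle\nabla R,\nabla f\rangle\,d\nu=\int(R-\inf R)(|\nabla f|^2-\Delta f)\,d\nu,
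\qquad\text{so}\qquad |X|\le2\Omega\sqrt{nH}.
\]
By the contracted Bianchi identity, $\int\Rc(\nabla f,\nabla f)\,d\nu=Y+X/2$.

Let a prime denote $d/d\tau$. From \eqref{eq:evol} and \eqref{eq:duality} we get $m'=\kappa X-\sigma(X+2E)$, and therefore
\begin{equation}\label{eq:E}
2E=-\sigma m'-(1-\sigma\kappa)X\le-\sigma m'+4\Omega\sqrt{nH}.
\end{equation}
There are three contributions to $I'$. By the Bochner formula, the diffusion term in \eqref{eq:dual} contributes $-2\kappa(H+Y+X/2)$. The variation of the inverse metric contributes $-2\sigma(Y+X/2)$. The term $\sigma R$ in \eqref{eq:dual}, together with the variation of $dV$, leaves $\nu$ unchanged and contributes $2\sigma X$. Adding $m'$, the terms in $X$ cancel:
\[
(I+m)'=-2\kappa H-2(\kappa+\sigma)Y-2\sigma E\le-\kappa H+\frac{6E}\kappa .
\]
Here we used $4|Y|\le4\sqrt{HE}\le\kappa H+4E/\kappa$. Now define
\[
J:=\kappa I+(\kappa+3\sigma)m,\qquad\text{so that}\qquad|J-\kappa I|\le4\Omega\le4/\delta .
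\]
By \eqref{eq:E} and $\Omega/\kappa\le1/\delta$,
\begin{equation}\label{eq:J}
J'\le-\kappa^2H+12\Omega\sqrt{nH}\le-\frac{\kappa^2H}2+\frac{72n}{\delta^2}.
\end{equation}
Wherever $J\ge40n/\delta$, we have $\kappa^2H\ge(\kappa I)^2/n\ge(0.9J)^2/n$, and so $J'\le-J^2/(4n)$. Thus if $J(\tau)>40n/\delta$, the same holds on all of $[0,\tau]$, and then $J(\tau)\le4n/\tau$. In every case,
\begin{equation}\label{eq:I}
-4/\delta\le J(\tau)\le40n/\tau,\qquad \kappa I(\tau)\le44n/\tau .
\end{equation}

Integrating \eqref{eq:J} over $[\tau/2,\tau]$ gives $\int_{\tau/2}^\tau H\le C/(\kappa^2\tau)$, and hence $\int_{\tau/2}^\tau\sqrt H\le C/\kappa$. By \eqref{eq:E}, $\int_{\tau/2}^\tau E\le C\Omega/\kappa$. We apply the Cauchy-Schwarz inequality on each dyadic interval and sum, to obtain
\begin{equation}\label{eq:sqrtE}
\int_0^\tau\sqrt E\le C\sqrt{\Omega\tau/\kappa}.
\end{equation}

Finally, \eqref{eq:duality} gives
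\[
\Big|\int P^\kappa_{t,s}\Delta_s\psi\,d\nu_t\Big|=\Big|\int\langle\nabla\psi,\nabla f\rangle\,d\nu_s\Big|\le\|\nabla\psi\|\sqrt{I(t-s)}
\]
and $\int P^\kappa_{t,q}|\Rc|\,d\nu_t\le\sqrt{E(t-q)}$. We insert \eqref{eq:I} and \eqref{eq:sqrtE}, and let $\nu_t$ tend to an arbitrary Dirac mass.
\end{proof}

\section{Estimating the slow heat flows}

Fix $\sigma=\pm1$ and $\phi\in C_b^\infty$ with $|\nabla\phi|\le1$ at time $0$. Put
\[
u(t)=P^\kappa_{t,0}\phi,\qquad U(\cdot,w)=u(\delta),\qquad w=\sqrt{\kappa\delta}.
\]
The range $\Omega\delta\le\kappa\le1$ corresponds to $\lambda\le w\le\sqrt\delta$, and $\sqrt{\Omega\delta/\kappa}=\lambda/w$.

\subsection{The gradient in space and scale}

\begin{proposition}\label{prop:grad}
For $\lambda\le w\le\sqrt\delta$ we have $|\nabla u|\le C$ on $M\times[0,\delta]$, and at time $\delta$,
\begin{equation}\label{eq:grad}
|\nabla U|^2+\frac1{2n}|\partial_wU|^2\le1+C\frac\lambda w .
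\end{equation}
If $\sigma=1$ and $w=\sqrt\delta$, then $|\nabla U|\le1$.
\end{proposition}

\begin{proof}
By \eqref{eq:bochner}, Duhamel's formula and \eqref{eq:kato}, for $s<t$,
\begin{equation}\label{eq:duh}
|\nabla u|^2(t)+2\kappa\int_s^tP^\kappa_{t,q}|\nabla^2u|^2dq
\le\|\nabla u(s)\|^2+C\sqrt{\frac{\Omega(t-s)}\kappa}\ \sup_{M\times[s,t]}|\nabla u|^2 .
\end{equation}
Since $\Omega\delta\le\kappa$, we can cut $[0,\delta]$ into at most $C$ intervals on each of which the coefficient of the supremum is at most $1/2$. On each of them $\|\nabla u\|^2$ at most doubles. Hence $|\nabla u|\le C$.

The function $\partial_\kappa u$ vanishes at $t=0$ and solves $L_\kappa\partial_\kappa u=\Delta u$. Since $d\kappa/dw=2\sqrt{\kappa/\delta}$,
\[
|\partial_wU|^2=\frac{4\kappa}\delta\Big|\int_0^\delta P^\kappa_{\delta,q}\Delta u\,dq\Big|^2
\le4n\kappa\int_0^\delta P^\kappa_{\delta,q}|\nabla^2u|^2dq .
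\]
So \eqref{eq:duh} on $[0,\delta]$ gives \eqref{eq:grad}. If $\sigma=\kappa=1$, the Ricci term in \eqref{eq:bochner} vanishes, which proves the last assertion.
\end{proof}

\subsection{The displacement at the smallest scale}

\begin{proposition}\label{prop:disp}
We have $\|U(\cdot,\lambda)-\phi\|\le C\lambda$.
\end{proposition}

\begin{proof}
Here $\kappa=\Omega\delta$, so that $\kappa/\lambda=\sqrt\Omega$ and $b:=\lambda^2=\kappa\delta\le\delta$.

Suppose first that $\sigma=1$. We smooth $u$ by the ordinary heat flow, setting
\[
v(s):=P^1_{s+b,s}u(s),\qquad0\le s\le\delta-b .
\]
Then
\[
\partial_sv=\big(\Delta_{s+b}P^1_{s+b,s}u-P^1_{s+b,s}\Delta_su\big)+\kappa P^1_{s+b,s}\Delta_su .
\]
Lemma \ref{lem:comm}, estimate \eqref{eq:smooth} for $P^1$, and $|\nabla u|\le C$ give $|\partial_sv|\le C(\sqrt\Omega+\kappa/\lambda)\le C\sqrt\Omega$. Hence $|v(\delta-b)-v(0)|\le C\lambda$. The same estimates control the two ends:
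\[
|v(0)-\phi|\le\int_0^b|\Delta_tP^1_{t,0}\phi|\,dt\le\int_0^b\big(\sqrt\Omega+Ct^{-1/2}\big)dt\le C\lambda,
\]
and, since $L_1u=(\kappa-1)\Delta u$,
\[
|u(\delta)-v(\delta-b)|\le\int_{\delta-b}^\delta|P^1_{\delta,q}\Delta u|\,dq\le C\sqrt b=C\lambda .
\]
This proves the case $\sigma=1$.

If $\sigma=-1$, then $\bar u(t):=u(\delta-t)$ solves $\partial_t\bar u=-\kappa\Delta\bar u$ on the original flow, with $\bar u(\delta)=\phi$, $\bar u(0)=U(\cdot,\lambda)$ and $|\nabla\bar u|\le C$. Let $L_\kappa$ and $P^\kappa$ now refer to the original flow. Since $L_\kappa\bar u=-2\kappa\Delta\bar u$, estimate \eqref{eq:smooth} gives
\[
|\phi-P^\kappa_{\delta,0}\bar u(0)|\le C\kappa\int_0^\delta\frac{dq}{\sqrt{\kappa(\delta-q)}}\le C\lambda .
\]
The first case, applied to a multiple of $\bar u(0)$, gives $|P^\kappa_{\delta,0}\bar u(0)-\bar u(0)|\le C\lambda$. Adding the two bounds finishes the proof.
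\end{proof}

\section{Estimating the change of distances}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma$, $\phi$ and $U$ be as in Section 4. Let $\gamma:[0,D]\to M$ be a unit speed minimal geodesic from $x$ to $y$ for the final metric. Thus $D=d_\delta(x,y)$ if $\sigma=1$, and $D=d_0(x,y)$ if $\sigma=-1$. For $\ell\in[0,D]$ put $\bar\ell=\min\{\ell,D-\ell\}$ and
\[
w(\ell):=\min\big\{\lambda^{1/3}(\lambda+\bar\ell)^{2/3},\ \sqrt\delta\big\},\qquad
Z(\ell):=U(\gamma(\ell),w(\ell)).
\]
Since $w(0)=w(D)=\lambda$, Proposition \ref{prop:disp} gives
\[
|\phi(x)-\phi(y)|\le C\lambda+\int_0^D|Z'|\,d\ell .
\]

Where $w<\sqrt\delta$, we have $\bar\ell\le\ell_*:=\delta^{3/4}\lambda^{-1/2}$. There, by \eqref{eq:grad}, almost everywhere
\[
|Z'|\le\Big(1+C\frac\lambda w\Big)^{1/2}\big(1+2nw'^2\big)^{1/2}
\le1+C\frac\lambda w+nw'^2\le1+C\Big(\frac\lambda{\lambda+\bar\ell}\Big)^{2/3}.
\]
Where $w=\sqrt\delta$, Proposition \ref{prop:grad} gives $|Z'|\le1+\beta_\sigma$ almost everywhere, with $\beta_1=0$ and $\beta_{-1}=C\sqrt{\Omega\delta}$. Integrating,
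\[
|\phi(x)-\phi(y)|\le(1+\beta_\sigma)D+C\lambda+C\lambda^{2/3}\min\{D,\ell_*\}^{1/3}.
\]
As $\lambda^{2/3}\ell_*^{1/3}=\Omega^{1/4}\delta^{3/4}\ge\lambda$, the last two terms add up to at most $C\Err(D)$. Taking the supremum over $\phi$, for $\sigma=1$ and for $\sigma=-1$, we find
\[
d_0\le d_\delta+C\Err(d_\delta),\qquad d_\delta\le\big(1+C\sqrt{\Omega\delta}\big)d_0+C\Err(d_0).
\]
The first inequality gives \eqref{eq:main} when $d_\delta\le d_0$, and the second when $d_0\le d_\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Apply Theorem \ref{thm:main} between the times $s$ and $t$, with $\Omega=2C_R$. Then $\Omega\delta\le2\theta$, $\lambda\le\sqrt2\,\theta\,d_t$ and $d\le d_t$. Hence $|d_s-d_t|\le C(\theta+\theta^{2/3}+\theta^{1/2})d_t$.
\end{proof}

\section{Testing the estimate on examples}

\subsection{The time range}
We prove Proposition \ref{prop:sharp}(1) using the steady solitons of Taub-NUT type found by Apostolov-Cifarelli \cite{AC}. We write them as follows. For $a>0$, $\xi\ge1$ and $\zeta\ge0$, put $\varrho=\xi+\zeta$, $F=\xi-e^{-a(\xi-1)}$ and
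\[
g=\varrho\Big(\frac{d\xi^2}F+\frac{d\zeta^2}\zeta\Big)+\frac{F(d\alpha-\zeta\,d\beta)^2+\zeta(d\alpha+\xi\,d\beta)^2}\varrho,
\qquad f=a(\xi-\zeta).
\]
This is an orthotoric K\"ahler metric \cite{ACG}, with K\"ahler form $d(\xi-\zeta)\wedge d\alpha-d(\xi\zeta)\wedge d\beta$. Its moment image is an affine quadrant, and $F$ and $\zeta$ have simple zeros on the two edges. So, for a suitable lattice of periods of $(\alpha,\beta)$, it extends smoothly to $\RR^4$, with origin $o=\{\xi=1,\zeta=0\}$.

The Ricci form is $-\frac12dd^c\log(F\zeta)$, and $d^c(\log(F\zeta)+f)=a\,d\alpha-d\beta$ is closed. As $f$ is a Killing potential, $\Rc=\nabla^2f$. In particular,
\[
R=\Delta f=a^2e^{-a(\xi-1)}/\varrho\in(0,a^2].
\]
The function $\varrho\ge1$ is proper and $|\nabla\varrho|^2=(F+\zeta)/\varrho\le1$, so $g$ is complete. By the curvature formulas for orthotoric metrics \cite{ACG}, the components of $\Rm$ in the orthonormal frame displayed by $g$ are linear combinations, with constant coefficients, of $F''/\varrho$, $F'/\varrho^2$, $F/\varrho^3$, $1/\varrho^2$ and $\zeta/\varrho^3$. Hence the curvature is bounded.

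The Ricci flow $g(t)$ is the pull-back of $g$ by the flow of $-\nabla f=a(\zeta\partial_\zeta-F\partial_\xi)/\varrho$. This flow fixes $o$ and preserves the two axes, and
\[
\dot\varrho=a(1-1/\varrho)\ \text{ on }\{\xi=1\},\qquad
-a\le\dot\varrho\le-a(1-1/\varrho)\ \text{ on }\{\zeta=0\}.
\]
On both axes,
\[
\varrho-1\le d(o,\cdot)\le\int_1^\varrho\sqrt{s/(s-1)}\,ds=\varrho+O(1+\log\varrho).
\]
Now rescale to $a^2g(t/a^2)$, so that $0<R\le1$, and take $x\in\{\xi=1\}$ and $y\in\{\zeta=0\}$ with $a\varrho=r$. Along the orbit of $x$, the quantity $z=a\varrho$ satisfies $\dot z=1-a/z$. Along the orbit of $y$, it satisfies $-1\le\dot z\le-1+a/z$. Letting $a\to0$ proves Proposition \ref{prop:sharp}(1). \qed

\subsection{The exponents}
To prove Proposition \ref{prop:sharp}(2), rescale so that $\delta=1$ and $\Omega=2\epsilon^2$, with $\epsilon$ small. We use metrics on $T^3$ of the type studied in \cite{CIJ}:
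\[
g=e^{2b(z,t)}dz^2+e^{2\varphi(z,t)}dx^2+e^{-2\varphi(z,t)}dy^2,\qquad b(z,0)=0,\quad\varphi(z,0)=\epsilon\cos z .
\]
Here $z$ has period $2\pi$, and the period of $x$ is very large. With $\partial_s=e^{-b}\partial_z$, the Ricci flow reads $\varphi_t=\varphi_{ss}$, $b_t=2\varphi_s^2$, and $R=-2\varphi_s^2$. The maximum principle gives $-2\epsilon^2\le R\le0$. By smooth dependence on the initial data, the flow exists on $[0,1]$ and $\varphi=\epsilon e^{-t}\cos z+O(\epsilon^2)$. In particular $|\varphi(\cdot,1)|\le\epsilon/2$.

Two points of $\{z=\pi\}$ which differ by $D$ in the $x$-direction have $d_0\le e^{-\epsilon}D$ and $d_1\ge e^{-\epsilon/2}D$. This is the second pair.

For the first pair, take two points of $\{z=0\}$ which differ by $D'=\epsilon^{-1/2}/3$ in the $x$-direction. Then $d_1\le e^{\epsilon/2}D'$. At time $0$, a curve joining them inside $\{|z|\le1/2\}$ has length at least $e^{3\epsilon/4}D'$. Any other curve joining them has length at least $(e^{-2\epsilon}D'^2+1)^{1/2}\ge e^\epsilon D'$. Therefore $d_0-d_1\ge\epsilon D'/4=\sqrt\epsilon/12$. \qed

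\subsection{Failure of Lipschitz continuity}
We now prove Theorem \ref{thm:nolip}. Call a Ricci-flat manifold $N$ \emph{linearly unstable} if its Lichnerowicz Laplacian $\Delta_L=\Delta+2\Rm$ has positive $L^2$-spectrum. On $S^1\times N$ an unstable mode can be made to grow arbitrarily slowly, by modulating it along a circle of nearly critical length; this is the Gregory-Laflamme mode \cite{GL}. We show that such a mode stretches the circle while creating very little scalar curvature. An ancient flow emanating from the Schwarzschild metric itself was constructed by Takahashi \cite{Tak}.

In case (2), let $N$ be the given closed manifold. In case (1) it suffices to treat $n=5$, by taking products with flat tori. We then let $N=\RR^2\times S^2$ carry the Schwarzschild metric
\[
g_N=(1-r^{-1})\,d\vartheta^2+(1-r^{-1})^{-1}dr^2+r^2g_{S^2},\qquad r\ge1,\quad\vartheta\in\RR/4\pi\mathbb Z .
\]
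Its instability was discovered in \cite{GPY}. To verify it, take $h=v(r)(g_N-2r^2g_{S^2})$. Then $-\langle\Delta_Lh,h\rangle_{L^2}$ is a positive multiple of
\[
\int_1^\infty\big(r(r-1)v'^2+4(1-2/r)v^2\big)\,dr,
\]
which equals $-1/3$ for $v=r^{-2}$. Moreover, $\Delta\log r=r^{-2}$ yields the Hardy inequality $\int r^{-2}|h|^2\le4\int|\nabla h|^2$ for all $h\in H^1$. As $|\Rm|=O(r^{-3})$, the curvature term of $\Delta_L$ is compact relative to $\int|\nabla h|^2$.

Thus, in both cases, the positive spectrum consists of finitely many eigenvalues $\Lambda_1>\dots>\Lambda_p$. Let $\psi$ be an eigentensor for $\Lambda_1$.

\medskip\noindent\emph{Step 1: an ancient flow.}
The set of $s>0$ with $\operatorname{dist}(\Lambda_is,\mathbb Z)\ge1/(4p)$ for all $i$ has lower density at least $1/2$. Take $\mu>0$ small, with $1/\mu$ in this set. Put $k=\sqrt{\Lambda_1-\mu}$ and
\[
M=(\RR/2\pi k^{-1}\mathbb Z)\times N,\qquad\bar g=dx^2+g_N,\qquad h_1=\cos(kx)\,\psi .
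\]
Let $\eta_0=\epsilon\mu$, where $\epsilon$ is small. In Steps 1--3, constants depend on $N$ but not on $\mu$ or $\epsilon$.

On $M$ we have $\Delta_Lh_1=\mu h_1$, and separation of variables shows that the spectrum of $\Delta_L$ lies in $(-\infty,\mu]\cup\{\Lambda_1,\dots,\Lambda_p\}$. Fix an even integer $l\ge n+6$. By the spectral theorem and the choice of $\mu$,
\begin{equation}\label{eq:res}
\|(j\mu-\Delta_L)^{-1}\|_{H^{l-2}\to H^l}\le C/\mu\qquad\text{for all integers }j\ge2 .
\end{equation}

For $g=\bar g+h$, the Ricci-DeTurck flow with background $\bar g$ is $\partial_th=\Delta_Lh+Q(h)$. Here $Q$ is a convergent power series, and each of its terms has at least two factors of $h$ and at most two derivatives in total. We look for a solution
\[
h=\sum_{j\ge1}\eta^jh_j,\qquad\eta=\eta_0e^{\mu t},\quad t\le0 .
\]
This amounts to $(j\mu-\Delta_L)h_j=Q(h)_j$ for $j\ge2$, where the subscript denotes the coefficient of $\eta^j$. The norms $\sum_j(2\eta_0)^j\|h_j\|_{H^i}$, $i\ge l-4$, are submultiplicative up to a constant. So by \eqref{eq:res}, these equations define a contraction, with constant $C\eta_0/\mu=C\epsilon$, on the ball of radius $\eta_0$ about $\eta h_1$ in the norm with $i=l$. Write $\|h\|_i:=\sum_j\eta_0^j\|h_j\|_{H^i}$. Since $j\le2^j$, the fixed point satisfies
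\begin{equation}\label{eq:h}
\|h\|_l\le C\eta_0,\quad\ \|h-\eta h_1\|_l\le C\eta_0^2/\mu,\quad\
\|\partial_th\|_l\le C\mu\eta_0,\quad\ \|Q(h)\|_{l-2}\le C\eta_0^2 .
\end{equation}
A series starting at order $j$ has $H^i$-norm at most $(\eta/\eta_0)^j\|\cdot\|_i$ at time $t$. By parabolic regularity, $g(t)$ is smooth with bounded derivatives.

\medskip\noindent\emph{Step 2: the scalar curvature.}
Let $B=\operatorname{div}-\frac12d\operatorname{tr}$, and let $W$ be the vector field dual to $Bh$, all with respect to $\bar g$. Linearizing the Ricci tensor,
\[
\|2\Rc+\Delta_Lh-\mathcal L_W\bar g\|_{l-2}\le C\eta_0^2 .
\]
As $\bar g$ is Ricci-flat, $\bar\Delta Bh=B\Delta_Lh$ and $\Delta_L\mathcal L_W\bar g=\mathcal L_{\bar\Delta W}\bar g$. Integrating the first identity by parts gives $\|\bar\nabla W_j\|_{L^2}\le C\|\Delta_Lh_j\|_{L^2}$. Elliptic estimates for the second then give $\|\mathcal L_W\bar g\|_{l-2}\le C\|\Delta_Lh\|_{l-2}$. Since $\Delta_Lh=\partial_th-Q(h)$, we conclude from \eqref{eq:h} that
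\[
\|\Rc\|_{l-2}\le C\mu\eta_0 .
\]

In the DeTurck gauge, the heat operator of the Ricci flow is $\mathcal D=\partial_t-g^{ab}\bar\nabla_a\bar\nabla_b$. Thus
\[
(\partial_t-\bar\Delta)R=S:=2|\Rc|^2+(g^{ab}-\bar g^{ab})\bar\nabla_a\bar\nabla_bR,
\]
that is, $(j\mu-\bar\Delta)R_j=S_j$. The spectral theorem, the Bochner identity $\|\bar\nabla^2R_j\|_{L^2}=\|\bar\Delta R_j\|_{L^2}$ and the relation $\Delta_L\bar\nabla^2=\bar\nabla^2\bar\Delta$ give
\[
\|\bar\nabla^2R\|_{l-4}\le C\|S\|_{l-4}\le C\mu^2\eta_0^2+C\eta_0\|\bar\nabla^2R\|_{l-4}.
\]
The last term is finite and can be absorbed. It follows that, at time $t$,
\[
\|S\|_{L^1\cap L^\infty}\le C\mu^2\eta^2 .
\]
Since $\partial_x$ is parallel for $\bar g$, the one-form $\omega=h(\partial_x,\cdot)$ satisfies $(\partial_t-\bar\Delta)\omega=Q(h)(\partial_x,\cdot)$, where $\|Q(h)\|_{L^1\cap L^\infty}\le C\eta^2$.

In case (1), balls of radius $s\ge1$ in $(M,\bar g)$ have volume comparable to $s^3$. By the Li-Yau heat kernel bounds \cite{LY}, $e^{\tau\bar\Delta}:L^1\cap L^\infty\to L^\infty$ therefore has norm at most $C(1+\tau)^{-3/2}$. In case (2) we only use that this norm is at most $1$. Duhamel's formula from $t=-\infty$, together with Kato's inequality for $\omega$, gives
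\begin{equation}\label{eq:Romega}
\begin{aligned}
&|R|\le C\mu^2\eta^2,&&|\omega|\le C\eta^2&&\text{in case (1)},\\
&|R|\le C\mu\eta^2,&&|\omega|\le C\eta^2/\mu&&\text{in case (2)}.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: the stretching.}
The locally defined function $x$ satisfies $\mathcal Dx=0$. By \eqref{eq:bochner} with $\sigma=\kappa=1$, the function $q:=1-|dx|_g^2$ satisfies $\mathcal Dq=2|\nabla^2x|^2$. By \eqref{eq:h} and $\eta^2/\mu\le\epsilon\eta$,
\[
\nabla^2x=\tfrac12\eta\,\partial_xh_1+O(\epsilon\eta).
\]
So for small $\epsilon$ we have $\mathcal Dq\ge\eta^2\chi$, where $\chi\ge0$ is a fixed nonzero bump function.

Let $\Phi=\int_0^\infty e^{-3\mu\tau}e^{\tau\bar\Delta}\chi\,d\tau$, so that $(3\mu-\bar\Delta)\Phi=\chi$. This function is positive, and $\Phi\ge c$ near the support of $\chi$. Harnack's inequality and the Schauder estimates therefore give $|\bar\nabla^2\Phi|\le C\Phi$ everywhere. Hence, for small $\epsilon$,
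\[
\mathcal D(\eta^2\Phi)\le\eta^2(\chi-\mu\Phi+C\epsilon\mu\Phi)\le\eta^2\chi .
\]
Both $q$ and $\eta^2\Phi$ tend to $0$ uniformly as $t\to-\infty$. The maximum principle gives $q\ge\eta^2\Phi>0$.

Now fix $\epsilon$. The Li-Yau lower bound for $\tau\in[1/\mu,2/\mu]$ gives $\Phi\ge c\mu^{1/2}$ on $\{r\le\mu^{-1/2}\}$ in case (1), and $\Phi\ge c/\mu$ on $M$ in case (2). Thus at $t=0$ we have $|dx|\le1$ everywhere, and
\begin{equation}\label{eq:dx}
\begin{aligned}
&|dx|\le1-c\mu^{5/2}\quad\text{on }\{r\le\mu^{-1/2}\}&&\text{in case (1)},\\
&|dx|\le1-c\mu\quad\text{on }M&&\text{in case (2)}.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 4: the distances.}
Lift to $\RR\times N$, and pull back by the DeTurck diffeomorphisms, normalized to be the identity at $t=0$. This gives a Ricci flow. Let $D$ be a multiple of $2\pi/k$, and let $y'$ be the translate of a point $y$ by $D$ in the $x$-direction. The diffeomorphisms commute with this translation. Measuring a segment in the $x$-direction, we therefore get
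\begin{equation}\label{eq:upper}
d_t(y,y')\le D\big(1+\sup|\omega(t)|\big).
\end{equation}
We divide by a translation that is a large multiple of $D$, which does not affect $d_t(y,y')$.

In case (2), $|R|\le R_0:=C\mu^3$. Take $D$ within a bounded distance of $R_0^{-1/2}/2$, and $\delta=A/\mu$ with $A$ large and fixed. By \eqref{eq:Romega}--\eqref{eq:upper},
\[
d_0-d_{-\delta}\ge(c-Ce^{-2A})\mu D\ge c\mu D/2 .
\]
After parabolic rescaling by $R_0$, we have $|R|\le1$ and $d_0\le1$, and the distance grows by at least $c\mu$ in a time comparable to $\mu^2$. Letting $\mu\to0$ proves (2).

In case (1), $|R|\le R_0/2$ with $R_0:=C\mu^4$. Take $r(y)=1$, take $D$ within a bounded distance of $\mu^{-7/4}$, and let $b=\mu^{-1/2}/(4D)$, which is comparable to $\mu^{5/4}$. Consider a curve from $y$ to $y'$ at time $0$. If it stays in $\{r\le\mu^{-1/2}\}$, its length is at least $D(1+c\mu^{5/2})$ by \eqref{eq:dx}. Otherwise, the total variation of $r$ along it is at least $\mu^{-1/2}=4bD$. Since $|\langle dx,dr\rangle_g|\le C|\omega|\le C\mu^2$, for small $\mu$ we have
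\[
|dx\pm b\,dr|_g^2\le1+Cb\mu^2+2b^2\le1+3b^2 .
\]
So the curve has length at least $D(1+4b^2)/\sqrt{1+3b^2}\ge D(1+b^2)$. In both events,
\[
d_0(y,y')\ge D(1+c\mu^{5/2}).
\]
For $\delta=\mu^{-1}|\log\mu|$, \eqref{eq:Romega} and \eqref{eq:upper} give $d_{-\delta}(y,y')\le D(1+C\mu^4)$. Hence $d_0-d_{-\delta}\ge c\mu^{3/4}$.

It remains to make the manifold closed. Fix $\mu$ and let $T=1/R_0$. The metric $g(-T)$ is asymptotic, with all derivatives, to a flat metric on $\RR^3\times T^2$. Interpolate to that flat metric on $\{j\le r\le2j\}$, and close up $\RR^3$ to a large flat torus. As $j\to\infty$, these closed manifolds have uniformly bounded geometry, and each of their pointed limits is either $g(-T)$ or flat.

By Hamilton's compactness theorem \cite{HamC} and the uniqueness of complete flows with bounded curvature \cite{CZ}, their Ricci flows subconverge, at any base points, to our flow or to a static flat one, for as long as their curvatures stay uniformly bounded. In particular, for large $j$ the curvature cannot reach $1+2\sup|\Rm_g|$ by time $0$. So for large $j$ these closed flows exist on $[-T,0]$ and satisfy $|R|\le R_0$ and $d_0-d_{-\delta}\ge c\mu^{3/4}$.

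After parabolic rescaling by $R_0$, they are defined on $[-1,0]$ and have $|R|\le1$ and $d_0\le C\mu^{1/4}$. The distance grows by at least $c\mu^{11/4}$ in a time comparable to $\mu^3|\log\mu|$. Letting $\mu\to0$ proves (1). \qed

\section{Discussion}

\subsection{Intermediate distances}
By Proposition \ref{prop:sharp}, the error $\Err(d)$ is attained, up to a constant, when $d$ is at most of order $\lambda$ and when $d$ is of order $\ell_*=(\delta/\Omega)^{1/4}$. We do not know whether $\lambda^{2/3}d^{1/3}$ is optimal between these two scales.

\subsection{The exponent at later times}
Consider closed flows of dimension $n\ge5$ with $|R|\le1$, bounded distances, and times bounded away from the initial one. By Theorems \ref{thm:main} and \ref{thm:nolip}, the best uniform H\"older exponent for the expansion of distances lies in $[1/2,11/12]$; we have not determined it. By Theorem \ref{thm:nolip}(2), any exponent above $1/2$ would imply that every closed Ricci-flat manifold of dimension $n-1$ is linearly stable, which to our knowledge is an open problem. The flows in Theorem \ref{thm:nolip} collapse, so they do not decide whether a Lipschitz estimate holds under an entropy bound.

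\end{document}
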